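\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\CB}{\mathcal B}
\newcommand{\oB}{\mathring{\mathcal B}}
\newcommand{\CE}{\mathcal E}
\newcommand{\CO}{\mathcal O}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\CU}{\mathcal U}
\newcommand{\fn}{\mathfrak n}
\newcommand{\e}{\epsilon}
\newcommand{\Gge}{\overline{G_{\ge0}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Totally nonnegative wonderful embeddings]{Regularity of totally nonnegative wonderful embeddings of Kac--Moody groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be the split real Kac--Moody group of an arbitrary generalized Cartan matrix. We decompose the totally nonnegative part of its wonderful embedding into cells and determine the closure of every cell. The closure is a semi-algebraic closed ball if the Levi subgroup attached to the cell has finite type, and a closed half-space otherwise. For semisimple groups this sharpens the regularity theorem of He and Xie. The proof rests on a product structure along each face, and uses neither shellability nor the Poincar\'e conjecture.
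\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a split real Kac--Moody group with Weyl group $W$. Its adjoint quotient acts on the projective space of an integrable module of regular highest weight. Inside the projectivized endomorphisms of this module, it extends to a space $\overline G$ with one $G\times G$-orbit for each set $J$ of simple roots. In finite type, $\overline G$ is the real locus of the wonderful compactification of De Concini and Procesi \cite{DP83}. For loop groups the construction is due to Solis \cite{So17}, and the underlying monoids were studied for Kac--Moody groups by Li, Li and Mokler \cite{LLM}. Following Solis, we call $\overline G$ the \emph{wonderful embedding}.

Let $\Gge$ be the closure in $\overline G$ of Lusztig's monoid $G_{\ge0}$ \cite{L94,L20}. In finite type, He \cite{He04} decomposed $\Gge$ into cells. He and Xie \cite{HX} recently proved that these cells form a regular CW complex, as conjectured by Galashin, Karp and Lam \cite{GKL22}. Independently, Evens and Karp \cite{EK} showed that the nonnegative part of each orbit closure is a ball.

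In this paper we remove the finite type hypothesis. We do not assume symmetrizability either. Let $\CQ$ be the set of tuples $(J;v,w;v',w')$ with $v,v'\in W^J$, $v\le w$ and $v'\le w'$.

\begin{theorem}\label{thm:main}
For every generalized Cartan matrix, there is a decomposition $\Gge=\bigsqcup_{q\in\CQ}C_q$ into semi-algebraic cells, and the closure of each cell is a union of cells. Let $q=(J;v,w;v',w')$ and $n=|J|+\ell(w)-\ell(v)+\ell(w')-\ell(v')$.
\begin{enumerate}
\item If $W_J$ is finite, then $\overline{C_q}$ is semi-algebraically homeomorphic to an $n$-simplex.
\item If $W_J$ is infinite, then $\overline{C_q}$ is homeomorphic to $\R^{n-1}\times\R_{\ge0}$.
\end{enumerate}
In both cases $C_q$ corresponds to the interior.
\end{theorem}

In finite type the $C_q$ are He's cells. There, (1) is the theorem of \cite{HX}, with the additional conclusion that the homeomorphisms are semi-algebraic. In particular, the closed cells are standard PL balls. In infinite type, (2) shows that the literal analogue of that theorem is false, and that each non-compact closed cell differs from a closed ball by exactly one boundary point.

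\begin{corollary}\label{cor:main}
Give $\Gge$ the weak topology defined by its closed cells. The cells with $W_J$ finite form a regular CW complex. If $W$ is infinite, then $\Gge$ is homeomorphic to $\R^\infty=\varinjlim\R^n$.
\end{corollary}

Regularity theorems in total positivity began with the work of Fomin--Shapiro \cite{FS00} and Hersh \cite{Her14} on unipotent groups. Flag varieties were treated in \cite{GKL22} in finite type, and by Bao--He \cite{BH24} and He--Xie \cite{HXtw} for symmetrizable Kac--Moody groups. In all these results the closed cells are compact. The proof in \cite{HX} uses an atlas defined with the longest element of $W$, a shelling of the finite face poset, and the generalized Poincar\'e conjecture for compact manifolds. These steps do not apply as they stand when $W$ is infinite.

Our proof has a local and a global part. For the local part we take from \cite{HX} the splitting of a chart into two slices, one for each family of Borel orbits. Instead of mapping the slices to the flag variety of a larger group, we compare the slices of different charts directly. Each comparison splits off a totally positive Richardson cell of $G$ itself. Together with the connected component method of \cite{BH24}, this shows that a closed cell is the product of a face and a cone near that face, and gives coordinates on the interior of the cone (Theorem \ref{thm:product}). We then run an induction on links as in \cite{GKL22}, with the semi-algebraic Hauptvermutung of Shiota and Yokoi \cite{SY84} in place of the Poincar\'e conjecture. For the global part, we cut a non-compact closed cell into a chain of balls along compact cross-sections of a torus flow.

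Section \ref{sec:prelim} defines $\overline G$ and its strata, and \S\ref{sec:charts} constructs the charts and slices. The cell decomposition is proved in \S\ref{sec:cells} and the product structure in \S\ref{sec:product}. Theorem \ref{thm:main} and Corollary \ref{cor:main} are proved in \S\ref{sec:regular}. Section \ref{sec:examples} contains examples.

\section{The wonderful embedding}\label{sec:prelim}

\subsection{Kac--Moody groups}
Let $(A_{ij})_{i,j\in I}$ be a generalized Cartan matrix, with $I$ finite. Fix a root datum with $\langle\alpha_j,\alpha_i^\vee\rangle=A_{ij}$ in which the simple roots, and also the simple coroots, are part of a lattice basis. Let $G$ be the associated minimal Kac--Moody group over $\R$. We refer to \cite{Ti87,Ma18} for its structure. All groups and varieties below are sets of real points.

We write $T$, $B^\pm$, $U^\pm$, $P_J^\pm$, $L_J$ for the standard subgroups, and put $B_J^\pm=B^\pm\cap L_J$ and $U^\pm_J=U^\pm\cap L_J$. The set of minimal representatives for $W/W_J$ is $W^J$. Let $E_i,F_i$ be the Chevalley generators, $x_i(t)=\exp tE_i$ and $y_i(t)=\exp tF_i$. Put $\dot s_i=x_i(-1)y_i(1)x_i(-1)$, and define $\dot w$ using any reduced word. Then
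\begin{equation}\label{eq:sl2}
y_i(t)\,\alpha_i^\vee(t)^{-1}=x_i(t^{-1})\,\dot s_i\,x_i(t).
\end{equation}
Let $g\mapsto g^\iota$ be the anti-involution that fixes $T$ and exchanges $x_i(t)$ with $y_i(t)$. It satisfies $\dot w^\iota=\dot w^{-1}$.

For a dominant weight $\lambda$, let $V^\lambda$ be the irreducible module with highest weight vector $\eta^\lambda$. It has a nondegenerate symmetric form with $(\eta^\lambda,\eta^\lambda)=1$ and $(gm,m')=(m,g^\iota m')$. Fix $\rho$ with $\langle\rho,\alpha_i^\vee\rangle=1$ for all $i$, and put $V=V^\rho$, $\eta=\eta^\rho$ and $\eta_r=\dot r\eta$. The \emph{depth} of the weight $\rho-\sum k_i\alpha_i$ is $\sum k_i$.

We identify $\CB=G/B^+$ with $G[\eta]\subseteq\PP(V)$. Put $\oB_w=B^+[\eta_w]$, $\oB^v=B^-[\eta_v]$ and $\oB_{v,w}=\oB^v\cap\oB_w$. The last set is nonempty exactly when $v\le w$. The Schubert variety $\CB_w=\bigcup_{y\le w}\oB_y$ is the image of a product of copies of $SO(2)$. So it is a compact semi-algebraic subset of a finite-dimensional projective space.

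\subsection{Total positivity}
Let $T_{>0}$ be the identity component of $T$. The monoid $G_{\ge0}$ is generated by $T_{>0}$ and the $x_i(t),y_i(t)$ with $t>0$. For a reduced word $w=s_{i_1}\cdots s_{i_l}$, the set $U^-_{w,>0}=y_{i_1}(\R_{>0})\cdots y_{i_l}(\R_{>0})$ depends only on $w$, and $G_{\ge0}$ is the union of the sets
\[
G^{w,w'}_{>0}=U^-_{w,>0}\,T_{>0}\,(U^-_{w',>0})^\iota .
\]
See \cite[\S2]{L94} and \cite{L20}. These facts use only the commutation relations among the generators and identities in rank two subgroups of finite type, so symmetrizability plays no role.

\subsection{The embedding}
Let $\CE$ be the space of all bilinear forms on $V$. We regard an operator $x$ as the form $(m,xm')$, so that $\iota$ extends to transposition on $\CE$. We give $V$ and $\CE$ the topology of convergence of each entry with respect to a weight basis, and $\PP(V)$ and $\PP(\CE)$ the quotient topology. Elements of $G$ act by homeomorphisms.

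For $a\in\R^I$, let $\pi(a)$ act on the weight space $\rho-\sum k_i\alpha_i$ of $V$ by $\prod a_i^{k_i}$, where $0^0=1$. For $J\subseteq I$, let $\R^J_{>0}\subseteq\R^I$ be the set of nonnegative vectors with support $J$. Let $z_J$ be the value of $\pi$ at the indicator vector of $J$. It is the projection onto the $L_J$-submodule $V_J$ generated by $\eta$, which is finite-dimensional exactly when $W_J$ is finite. If $a$ has support $J$, then $\pi(a)\in Tz_J$ in $\PP(\CE)$. Define
\[
\overline G=\bigsqcup_{J\subseteq I}Gz_JG\subseteq\PP(\CE),
\]
and let $\Gge$ be the closure in $\overline G$ of the image of $G_{\ge0}$. The union is disjoint because the stabilizer of $V_J$ is $P_J^+$, and distinct standard parabolic subgroups are not conjugate. By Lemma \ref{lem:closed} below, it does not matter whether closures of cells are taken in $\overline G$ or in $\PP(\CE)$.

For $n\in U^+$ we have
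\begin{equation}\label{eq:theta}
n\,\pi(a)=\pi(a)\,\theta_a(n),
\end{equation}
where $\theta_a$ multiplies the matrix entries of weight $\sum k_i\alpha_i$ by $\prod a_i^{k_i}$. The map $\theta_a$ is multiplicative and preserves root subgroups, so it is an endomorphism of $U^+$. As $L_J$ commutes with $z_J$, it follows that $P_J^+z_J=L_Jz_J$ and $z_JB^-=B_J^-z_J$.

\subsection{Strata}\label{sec:strata}
For $v\in W^J$ and $w\in W$, put $[J;v,w]=B^-\dot vz_J\dot w^{-1}B^-$. All weights of $\dot vV_J$ are $\le v\rho$. Hence, for $x\in[J;v,w]$,
\begin{equation}\label{eq:orbit}
\text{all weights occurring in }xV\text{ are}\le v\rho,\qquad x^\iota\eta_v\ne0,\qquad[x^\iota\eta_v]\in\oB_w .
\end{equation}
Thus $x$ determines $J$, $v$ and $w$. For $q=(J;v,w;v',w')\in\CQ$, put
\[
Z_q=[J;v,w']\cap[J;v',w]^\iota,\qquad C_q=Z_q\cap\Gge .
\]
We call $J$ the \emph{type} of $q$. The $Z_q$ are pairwise disjoint, and each is the intersection of a $B^-\times B^-$-orbit with a $B^+\times B^+$-orbit. In finite type they are the strata of \cite{HL11}. The label $(J;x,y;v,w)$ of \cite{HX} corresponds to our $(J;v,xy_J^{-1};y^J,w)$, where $y=y^Jy_J\in W^JW_J$.

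\section{Charts and slices}\label{sec:charts}

\subsection{Regular maps}
For $r,r'\in W$, put $U_r=\dot rU^-\dot r^{-1}$, $U_r^\pm=U_r\cap U^\pm$, $\Delta_{r,r'}(x)=(\eta_r,x\eta_{r'})$, and
\[
\CU_r=\{[m]\in\CB\mid(\eta_r,m)\ne0\},\qquad\CO_{r,r'}=\{x\in\overline G\mid\Delta_{r,r'}(x)\ne0\}.
\]
As coordinates on $U_r$ we take the matrix entries on $V$. On $\CU_r$ and $\CO_{r,r'}$ we take the entries of the representative on which the defining function equals $1$.

Consider subsets of finite products of these spaces and copies of $\R$. A map between such subsets is \emph{regular} if each coordinate of the image is a quotient of polynomials in finitely many coordinates, with a denominator that does not vanish on the domain. Regular maps are continuous. A subset is \emph{semi-algebraic} if it is regularly isomorphic to a semi-algebraic subset of some $\R^N$. Such a set is embedded in a Euclidean space by finitely many of its coordinates, and regular maps between such sets are semi-algebraic.

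\subsection{Open charts}
We have unique factorizations $U_r=U_r^+U_r^-=U_r^-U_r^+$. For $u\in U_r$ and a sign $\e$, let $u_\e$ be the element of $U_r^\e$ with $u\in U_r^{-\e}u_\e$. The next lemma is standard in finite type; see \cite{DP83} and \cite[Lemma 2.2]{KWY13}.

\begin{lemma}\label{lem:chart}
The sets $\CO_{r,r'}$ cover $\overline G$, and the following maps are regular isomorphisms:
\begin{enumerate}
\item $U_r\to\CU_r$, $u\mapsto[u\eta_r]$;
\item $U_r\to U_r^+\times U_r^-$, $u\mapsto(u_+,u_-)$;
\item $U_r\times\R^I\times U_{r'}\to\CO_{r,r'}$, $(u,a,u')\mapsto[u,a,u']_{r,r'}:=u\dot r\,\pi(a)\,(u'\dot r')^\iota$.
\end{enumerate}
If $x=[u,a,u']_{r,r'}$, then $[x\eta_{r'}]=[u\eta_r]$, $[x^\iota\eta_r]=[u'\eta_{r'}]$, and
\begin{equation}\label{eq:det}
a_i\,\Delta_{r,r'}(x)^2=\Delta_{r_0,r_0'}(x)\Delta_{r_1,r_1'}(x)-\Delta_{r_0,r_1'}(x)\Delta_{r_1,r_0'}(x),
\end{equation}
where $\{r_0<r_1\}=\{r,rs_i\}$ and $\{r_0'<r_1'\}=\{r',r's_i\}$.
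\end{lemma}

\begin{proof}
(1) We may take $r=1$. The map is bijective by the Birkhoff decomposition. Let $\fn^-$ be the Lie algebra of operators on $V$ generated by the $F_i$. Write $\log u=\sum_{k\ge1}\xi_k$, where $\xi_k\in\fn^-$ raises depth by $k$. The depth $k$ part of $u\eta$ is $\xi_k\eta$ plus a polynomial in $\xi_1,\dots,\xi_{k-1}$. So the inverse is regular provided that $\xi\mapsto\xi\eta$ is injective on $\fn^-$.

Suppose that $\xi\ne0$ is homogeneous of least degree with $\xi\eta=0$. Its degree is at least $2$, since the $F_i\eta$ are independent. Each $[E_i,\xi]\in\fn^-$ kills $\eta$, and so vanishes. By induction on the depth of a weight vector $m$, the vector $\xi m$ is killed by all $E_i$, and is therefore zero by irreducibility. This contradicts $\xi\neq0$.

(2) The two factorizations are computed degree by degree from the Campbell--Hausdorff formula, so they are regular. Given $(u_+,u_-)$, factor $u_-u_+^{-1}=n_+^{-1}n_-$ with $n_\pm\in U_r^\pm$. Then $u=n_-u_+=n_+u_-$ is the unique preimage.

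(3) Take $r=r'=1$. By the Birkhoff decomposition, any $x\in Gz_JG$ has the form $n\dot v\,l\,z_J(n'\dot v')^\iota$ with $n,n'\in U^-$, $v,v'\in W^J$ and $l\in L_J$. The line $[x^\iota\eta_v]$ is a point of $\CB$, so $x$ lies in some chart. If $\Delta_{1,1}(x)\ne0$, then $v=v'=1$ and $l\in U_J^-TU_J^+$. This gives surjectivity.

The formulas for the two flags are clear. Equation \eqref{eq:det} computes the minor of $\dot r^{-1}x\dot r'$ on the plane spanned by $\eta$ and $\dot s_i\eta$, on which $U^+$ acts unipotently. Together with (1), these formulas give a regular inverse.
\end{proof}

Parts (1) and (2) give an isomorphism $c_r:\CU_r\to\oB_r\times\oB^r$, $f\mapsto(f_+,f_-)$, with $f_\pm\in U^\mp f$. It restricts to
\begin{equation}\label{eq:cr}
c_r:\oB_{v,w}\cap\CU_r\xrightarrow{\ \sim\ }\oB_{v,r}\times\oB_{r,w}.
\end{equation}
The group $T\times T$ acts on a chart by
\begin{equation}\label{eq:torus}
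t\,[u,a,u']_{r,r'}\,t'=[tut^{-1},b,t'u't'^{-1}]_{r,r'},\qquad b_i=(r\alpha_i)(t)^{-1}(r'\alpha_i)(t')^{-1}a_i .
\end{equation}

\subsection{Slices}
For a sign $\e$, define the \emph{slice} $S^\e_{r,r'}$ and a retraction onto it by
\[
S^\e_{r,r'}=\{[u,a,u']_{r,r'}\mid u\in U_r^\e,\ u'\in U_{r'}^{-\e}\},\qquad\sigma^\e_{r,r'}([u,a,u']_{r,r'})=[u_\e,a,u'_{-\e}]_{r,r'} .
\]
The two retractions correspond to the two halves of the atlas map in \cite[\S2.5]{HX}. A \emph{stratum} of $S^\e_{r,r'}$ is its intersection with a $B^{-\e}\times B^{-\e}$-orbit. We have $\sigma^\e_{r,r'}(x)\in U^{-\e}xU^{-\e}$, and Lemma \ref{lem:chart} gives a regular isomorphism
\begin{equation}\label{eq:fibre}
(\sigma^-_{r,r'},\sigma^+_{r,r'}):\CO_{r,r'}\xrightarrow{\ \sim\ }S^-_{r,r'}\times_{\R^I}S^+_{r,r'} .
\end{equation}
Transposition exchanges $S^\e_{r,r'}$ with $S^{-\e}_{r',r}$, compatibly with the retractions.

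\subsection{Changing the slice}\label{sec:move}
Fix $\e$ and $r,r',p\in W$. Put $R=\oB_{p,r}$ if $\e=+$, and $R=\oB_{r,p}$ if $\e=-$. A point $x=[u,a,u']_{r,r'}$ lies in $\CO_{p,r'}$ exactly when $f=[u\eta_r]$ lies in $\CU_p$. In that case
\begin{equation}\label{eq:hnt}
u\dot r=h\dot p\,n\,t,\qquad h\in U_p,\quad n\in U^+,\quad t\in T.
\end{equation}
By Lemma \ref{lem:chart} applied to $\dot p^{-1}u\dot r$, the elements $h,n$ and the numbers $\alpha_i(t)$ are regular functions of $f\in\CU_r\cap\CU_p$. Put $t'=\dot r't\dot r'^{-1}$ and $k=\dot r'\theta_a(n)^\iota\dot r'^{-1}\in U_{r'}$. By \eqref{eq:theta},
\[
x\,t'^{-1}=[h,\,a,\,t'^{-1}u't'k]_{p,r'} .
\]
Writing $c_p(f)=(f_+,f_-)$, we set $\mu(x)=\bigl(f_{-\e},\,\sigma^\e_{p,r'}(xt'^{-1})\bigr)$.

\begin{proposition}\label{prop:move}
The map $\mu:S^\e_{r,r'}\cap\CO_{p,r'}\to R\times S^\e_{p,r'}$ is a regular isomorphism. Its second component preserves $a$ and the $B^{-\e}\times B^{-\e}$-orbit. There is an endomorphism $\kappa$ of $T$ such that $\mu(x)=(f',y)$ implies $\mu(t_1xt_2)=(t_1f',\,t_1y\,t_2\kappa(t_1))$ for all $t_1,t_2\in T$.
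\end{proposition}

\begin{proof}
The flag $f$ ranges over $B^\e[\eta_r]\cap\CU_p$. Since $f_{-\e}\in U^\e f$, the map $f\mapsto(f_{-\e},h_\e)$ is a regular isomorphism from this set onto $R\times U_p^\e$. For fixed $f$ and $a$, the remaining coordinate of $\mu(x)$ is $u''=(t'^{-1}u't'k)_{-\e}$. The map $u'\mapsto u''$ is a bijection of $U^{-\e}_{r'}$, with inverse $u'=t'(u''k^{-1})_{-\e}t'^{-1}$. This proves the first claim, and the second is clear.

Replacing $x$ by $t_1xt_2$ multiplies $t$ by $(\dot p^{-1}t_1\dot p)(\dot r^{-1}t_1\dot r)^{-1}$. The last claim follows, because $c_p$ and $\sigma^\e_{p,r'}$ are equivariant.
\end{proof}

\section{Totally nonnegative cells}\label{sec:cells}

\subsection{Positivity of matrix entries}
A \emph{monomial} in $V^\lambda$ is a vector $X_1\cdots X_k\eta^\lambda$, where each $X_j$ is some $E_i$ or $F_i$. If a weight vector $m$ is killed by $E_i$ and has $\alpha_i^\vee$-weight $l$, then $\dot s_im=F_i^lm/l!$. Hence each $\dot r\eta^\lambda$ is a positive multiple of a monomial.

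To avoid symmetrizability, we unfold the Cartan matrix to an infinite forest. Infinite unfoldings were used for a similar purpose in cluster theory by Huang and Li \cite{HuL18}.

\begin{lemma}\label{lem:pos}
Any two monomials $m,m'\in V^\lambda$ satisfy $(m,m')\ge0$.
\end{lemma}

\begin{proof}
We must show that the coefficient of $\eta^\lambda$ in a monomial is nonnegative. This coefficient is determined by the relations
\[
[E_i,F_j]=\delta_{ij}H_i,\quad[H_i,F_j]=-A_{ij}F_j,\quad E_i\eta^\lambda=0,\quad H_i\eta^\lambda=\langle\lambda,\alpha_i^\vee\rangle\eta^\lambda .
\]
Starting with one root vertex of each colour $i\in I$, grow a forest $\Gamma$ in which a vertex of colour $j$ has no neighbour of colour $j$ and exactly $-A_{ij}$ neighbours of colour $i\ne j$. This is possible because $A_{ij}=0$ if and only if $A_{ji}=0$. Let $\tilde\lambda$ take the value $\langle\lambda,\alpha_i^\vee\rangle$ at the root of colour $i$, and $0$ at all other vertices.

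Each finite full subgraph $\Gamma'$ containing the roots defines a simply laced Kac--Moody algebra and an irreducible module of highest weight $\tilde\lambda$. Let $\tilde V$ be the union of these modules. The module for $\Gamma'$ is killed by the generators at all vertices that are neither in $\Gamma'$ nor adjacent to it. So the sums of the generators over all vertices of a given colour are well-defined operators on $\tilde V$, and they satisfy the relations above. The coefficient may therefore be computed in $\tilde V$. There it is nonnegative, because in simply laced type the Chevalley generators have nonnegative matrices in the canonical basis \cite[Theorem 22.1.7]{L93}.
\end{proof}

It follows that $(m,gm')\ge0$ for $g\in G_{\ge0}$ and monomials $m,m'$. So each point of $\Gge$ has a representative with this property, and we always use such a representative. Moreover,
\begin{equation}\label{eq:gauss}
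g\in G_{\ge0},\quad t\in T,\quad\dot r^{-1}g\dot r'\in U^-tU^+\quad\Longrightarrow\quad t\in T_{>0},
\end{equation}
since $\lambda(t)=(\dot r\eta^\lambda,g\dot r'\eta^\lambda)\ge0$ for all dominant $\lambda$. In particular, $a\in\R^I_{\ge0}$ on $\Gge\cap\CO_{r,r'}$.

\subsection{Marsh--Rietsch parametrizations}
Fix a reduced word $\mathbf w=(s_{i_1},\dots,s_{i_l})$ for each $w$. For $v\le w$ there is a unique sequence $1=v_0,\dots,v_l=v$ with $v_k\in\{v_{k-1},v_{k-1}s_{i_k}\}$ and $v_{k-1}s_{i_k}>v_{k-1}$ for all $k$ \cite[Lemma 3.5]{MR04}. Let $G_{\mathbf v_+,\mathbf w,>0}$ be the set of products $g_1\cdots g_l$, where $g_k=\dot s_{i_k}$ if $v_k\ne v_{k-1}$, and otherwise $g_k=y_{i_k}(t_k)$ with a parameter $t_k>0$. From the definition and \eqref{eq:sl2},
\begin{equation}\label{eq:MR}
G_{\mathbf v_+,\mathbf w,>0}\subseteq U^-\dot v\cap U^+\dot wT_{>0}U^+ .
\end{equation}
Part (2) of the next lemma extends a positivity property of flags found by Rietsch and Williams \cite{RW08}.

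\begin{lemma}\label{lem:MR}
Let $(J;v,w;v',w')\in\CQ$, and let $x=g\,\pi(a)\,g'^\iota$ with $g\in G_{\mathbf v_+,\mathbf w,>0}$, $g'\in G_{\mathbf v'_+,\mathbf w',>0}$ and $a\in\R^J_{>0}$. Then:
\begin{enumerate}
\item $gz_J\in U_v^-\dot vz_J$;
\item for monomials $m,m'$, the entry $(m,xm')$ is a polynomial with nonnegative coefficients in $a$ and the parameters of $g,g'$;
\item $x$ lies in the closure of $G^{w,w'}_{>0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\fn(v)$ be the sum of the root spaces for the roots $\gamma>0$ with $v\gamma<0$. It kills $V_J$, because $v\in W^J$. As $U^-\dot v=U_v^-\dot v\exp\fn(v)$, this gives (1).

We claim that
\begin{equation}\label{eq:kill}
g_k=\dot s_i\quad\Longrightarrow\quad E_i\,g_{k+1}\cdots g_l\,z_J=0 .
\end{equation}
Deleting the first $k-1$ letters replaces $v$ by $v_{k-1}^{-1}v\in W^J$ and preserves the defining conditions, so we may assume $k=1$. If $ys_j>y$, then $[F_j,\fn(y)]\subseteq\fn(y)$ and $\dot s_j^{-1}\fn(y)\dot s_j\subseteq\fn(ys_j)$. Since $E_i\in\fn(v_1)$, successive conjugation gives $(g_2\cdots g_l)^{-1}E_i(g_2\cdots g_l)\in\fn(v)$. This proves \eqref{eq:kill}.

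We obtain $x$ from $\pi(a)$ by multiplying on the left by the factors of $g'$, transposing, and multiplying on the left by the factors of $g$. The operator $\pi(a)$ satisfies (2) by Lemma \ref{lem:pos}, and it lies in the closure of $T_{>0}$. Property (2) is preserved by transposition and by multiplication by $y_i(t)$. By \eqref{eq:kill}, a factor $\dot s_i$ is only applied to an operator $y$ with $E_iy=0$. It then acts on each weight component of $ym'$ as some $F_i^l/l!$, so (2) is again preserved. Finally, \eqref{eq:sl2} gives
\[
y_i(t)\alpha_i^\vee(t)^{-1}y=x_i(t^{-1})\dot s_iy\longrightarrow\dot s_iy\qquad(t\to\infty),
\]
and (3) follows by induction.
\end{proof}

\subsection{Totally nonnegative flags}
Let $\CB_{\ge0}$ be the closure of $G_{\ge0}[\eta]$ in $\CB$, and put $\CB_{v,w,>0}=\CB_{\ge0}\cap\oB_{v,w}$. The following result is due to Marsh--Rietsch \cite{MR04} and Bao--He \cite{BH21,BH24} in the symmetrizable case. We give a proof along their lines that is valid for all Cartan matrices and for our topology.

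\begin{proposition}\label{prop:flag}
Let $v\le w$.
\begin{enumerate}
\item The map $g\mapsto[g\eta]$ on $G_{\mathbf v_+,\mathbf w,>0}$ gives a semi-algebraic homeomorphism $\R_{>0}^{\ell(w)-\ell(v)}\cong\CB_{v,w,>0}$. This set is open and closed in $\oB_{v,w}$.
\item If $v\le r\le w$, then $\CB_{v,w,>0}\subseteq\CU_r$ and $c_r(\CB_{v,w,>0})=\CB_{v,r,>0}\times\CB_{r,w,>0}$. For all other $r$, the set $\CB_{v,w,>0}$ is disjoint from $\CU_r$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $D_{v,w}=G_{\mathbf v_+,\mathbf w,>0}[\eta]$ and $D_w=D_{1,w}$, so that $G_{\ge0}[\eta]=\bigcup_wD_w$. By Lemma \ref{lem:MR} with $J=\emptyset$, the set $D_{v,w}$ lies in $\CB_{\ge0}$, and it lies in every $\CU_r$ that it meets. The inductions on $\ell(w)$ below run over all choices of reduced words.

\emph{Step 1.} Let $s_i$ be the last letter of $\mathbf w$. Consider the affine line bundle $\oB_w\to\oB_{ws_i}$, whose fibre over $[g\eta]$ consists of the flags
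\[
f(t)=[gx_i(t)\dot s_i\eta]=[g(\dot s_i\eta+t\eta)],\qquad t\in\R .
\]
Suppose $g\in U^-\dot y$. If $ys_i<y$, then every $f(t)$ lies in $\oB^{ys_i}$. If $ys_i>y$, then $f(0)\in\oB^{ys_i}$, and $f(t)=[gy_i(t^{-1})\eta]\in\oB^y$ for $t\ne0$. This is Deodhar's recursion \cite{De85}. Since $\oB^v$ is open in $\oB^v\cup\oB^{vs_i}$ when $vs_i>v$, it shows by induction that the parametrization of $D_{v,w}$ is an open embedding into $\oB_{v,w}$.

\emph{Step 2.} For $u=\prod_k y_{i_k}(t_k)$ we have $\sum_i(F_i\eta,u\eta)=\sum_kt_k$. So a limit point of $D_w$ in $\CU_1$ has parameters $t_k\ge0$, and it lies in $\oB_w$ only if all $t_k>0$. Thus $D_w$ is a connected component of $\oB_{1,w}$.

Let $r\le w$. Then $D_r\subseteq\overline{D_w}\cap\CU_r$, so $D_w\subseteq\CU_r$. By \eqref{eq:cr}, $c_r(D_w)$ is a product of components of $\oB_{1,r}$ and $\oB_{r,w}$. Its closure contains $D_r\times\{[\eta_r]\}$, so the first factor is $D_r$.

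Now let $f\in\CB_{\ge0}\cap\oB_r$. Write $f$ as a limit of points of $\CU_r\cap\bigcup_wD_w$ and apply the first component of $c_r$. This shows that $f\in\overline{D_r}$.

\emph{Step 3.} We show by induction that every $f\in\CB_{\ge0}\cap\oB_w$ lies in some $D_{v,w}$. This will prove (1). By Step 2, the image of $f$ in $\oB_{ws_i}$ lies in $\overline{D_{ws_i}}$. So it equals $[g\eta]$ for a Marsh--Rietsch product $g\in U^-\dot y$, and $f=[m]$ with $m=g(\dot s_i\eta+t\eta)$. By \eqref{eq:MR} we have $(\eta_w,m)>0$. Hence $m$ pairs nonnegatively with all monomials.

If $ys_i<y$, then $(\eta_{ys_i},m)=-1$ because $\dot s_i^2\eta=-\eta$. This is impossible, so $ys_i>y$. Then $t=(\eta_y,m)\ge0$, and $f$ lies in $D_{ys_i,w}$ or $D_{y,w}$.

\emph{Step 4.} Suppose $\CB_{v,w,>0}\subseteq\CU_r$. By \eqref{eq:cr}, its image under $c_r$ is a product $Y\times Y'$ of components of $\oB_{v,r}$ and $\oB_{r,w}$. Both are stable under $T_{>0}$, so both have $[\eta_r]$ in their closure. Hence $Y=c_r^{-1}(Y\times\{[\eta_r]\})$ lies in $\CB_{\ge0}$, and so does $Y'$. This gives the product formula.

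Applied to $D_w\subseteq\CU_v$, the formula shows that $\overline{D_w}\cap\oB^v\subseteq\overline{\CB_{v,w,>0}}$. If $v\le r\le w$, then by Step 2 the left side contains $\CB_{v,r,>0}$, which is a nonempty subset of $\CU_r$. So $\CB_{v,w,>0}$ meets $\CU_r$ and therefore lies in it. The last claim of (2) follows from \eqref{eq:cr}.
\end{proof}

\subsection{The cell decomposition}
Let a positive torus act on a semi-algebraic set. By \emph{diagonal coordinates} we mean a semi-algebraic homeomorphism onto some $\R^d_{>0}$ under which the torus multiplies each coordinate by a character.

\begin{proposition}\label{prop:cells}
We have $\Gge=\bigsqcup_{q\in\CQ}C_q$. For $q=(J;v,w;v',w')$,
\begin{equation}\label{eq:cell}
C_q=\{[u,a,u']_{v,v'}\mid[u\eta_v]\in\CB_{v,w,>0},\ a\in\R^J_{>0},\ [u'\eta_{v'}]\in\CB_{v',w',>0}\}.
\end{equation}
This set is a connected component of $Z_q$. It has diagonal coordinates for $T_{>0}\times T_{>0}$, and it lies in every chart that it meets.
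\end{proposition}

\begin{proof}
Let $D_q$ be the right side of \eqref{eq:cell}. By Proposition \ref{prop:flag} and Lemma \ref{lem:MR}(1), it consists of the points $g\pi(a)g'^\iota$ of that lemma, and their parameters are diagonal coordinates. By the same lemma, $D_q$ lies in $\Gge$ and in every chart that it meets. By \eqref{eq:MR},
\[
D_q\subseteq B^-\dot vz_JB^-\dot w'^{-1}B^-=B^-\dot vB_J^-z_J\dot w'^{-1}B^-=[J;v,w'],
\]
where we used $v\in W^J$. Transposing, we get $D_q\subseteq Z_q$.

Conversely, let $x\in\Gge$, and write $x=[u,a,u']_{r,r'}$ with $\ell(r)+\ell(r')$ minimal. The set $\CB_{\ge0}$ is stable under $G_{\ge0}$ and contains $[\eta_{r'}]$. So $[x\eta_{r'}]$ lies in some $\CB_{v,w,>0}$, with $v\le r$. Then $x\in\CO_{v,r'}$, and minimality gives $v=r$. Likewise $[x^\iota\eta_r]\in\CB_{r',w',>0}$ for some $w'$.

We have $a\in\R^J_{>0}$ for some $J$. For $i\in J$, equation \eqref{eq:det} and the nonnegativity of the entries give $\Delta_{r_0,r_0'}(x)>0$. By minimality, $rs_i>r$ and $r's_i>r'$. Thus $r,r'\in W^J$ and $x\in D_{(J;r,w;r',w')}$. Since the $Z_q$ are disjoint, $C_q=D_q$ for all $q$.

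Finally, $C_q$ is connected and closed in $Z_q$. By \eqref{eq:orbit}, a point of $Z_q\cap\CO_{v,v'}$ has its two flags in $\oB_{v,w}$ and $\oB_{v',w'}$, and its coordinate $a$ has support $J$. So $C_q$ is also open in $Z_q$.
\end{proof}

\begin{lemma}\label{lem:closed}
For every cell $C$, the closure $\overline C$ in $\PP(\CE)$ lies in $\overline G$. Each $\overline C\cap\CO_{r,r'}$ is semi-algebraic and locally compact.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:MR}(3), any $x\in\overline C$ is a limit of points $g_k\in G_{>0}^{w,w'}$, for a pair $(w,w')$ depending only on $C$. We have $g_k\in B^+\dot wB^+$ and $g_k^\iota\in B^+\dot w'B^+$. So for a fixed flag $f$, the flags $g_kf$ and $g_k^\iota f$ stay in fixed Schubert varieties, which are compact.

Since $G\eta$ spans $V$, the form $x$ does not vanish on $V\times\{m\}$ for some $[m]\in\CB$. Then $g_k[m]$ converges to a flag, which lies in some $\CU_r$. So $x$ does not vanish on $\{\eta_r\}\times V$. The same argument for $g_k^\iota[\eta_r]$ gives $r'$ with $\Delta_{r,r'}(x)\ne0$.

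For any such $(r,r')$, Lemma \ref{lem:chart} shows that the chart coordinates of $g_k$ converge in a fixed set
\[
(\CB_y\cap\CU_r)\times\R^I\times(\CB_{y'}\cap\CU_{r'}).
\]
Hence $x\in\CO_{r,r'}$. This set is semi-algebraic and locally compact, and $\overline C\cap\CO_{r,r'}$ is the closure in it of the semi-algebraic subset $C\cap\CO_{r,r'}$.
\end{proof}

\section{Product structure along a face}\label{sec:product}

\subsection{Positive slices}
Let $C=C_q$ be a cell of type $J$, and put $\Xi(C)=\{(r,r')\mid C\subseteq\CO_{r,r'}\}$. For $(r,r')\in\Xi(C)$, define
\[
P^\e_{r,r'}(C)=\sigma^\e_{r,r'}(C).
\]
Under \eqref{eq:fibre}, the set $Z_q\cap\CO_{r,r'}$ is the fibre product of two strata. By \eqref{eq:torus}, a subgroup of $T_{>0}$ trivializes both strata over $\R^J_{>0}$. Since $C$ is a component of $Z_q\cap\CO_{r,r'}$, it follows that each $P^\e_{r,r'}(C)$ is a component of a stratum, and that
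\begin{equation}\label{eq:Cfibre}
C\cong P^-_{r,r'}(C)\times_{\R^J_{>0}}P^+_{r,r'}(C).
\end{equation}

\begin{proposition}\label{prop:posmove}
Let $(r,r'),(p,r')\in\Xi(C)$. Assume that $p\le r$ if $\e=+$, and that $r\le p$ if $\e=-$. In the notation of \S\ref{sec:move}, we have $P^\e_{r,r'}(C)\subseteq\CO_{p,r'}$ and
\[
\mu\bigl(P^\e_{r,r'}(C)\bigr)=(R\cap\CB_{\ge0})\times P^\e_{p,r'}(C).
\]
\end{proposition}

\begin{proof}
Let $x=[u,a,u']_{r,r'}\in C$ and $y=\sigma^\e_{r,r'}(x)$. The flag $[x\eta_{r'}]$ lies in a cell $\CB_{b,b',>0}$ with $r,p\in[b,b']$. By Proposition \ref{prop:flag}(2), the flag $[y\eta_{r'}]$ lies in $\CB_{b,r,>0}$ if $\e=+$, and in $\CB_{r,b',>0}$ if $\e=-$. In either case it lies in $\CU_p$, and the first component of $\mu(y)$ is totally nonnegative. By Proposition \ref{prop:move}, the image of $P^\e_{r,r'}(C)$ is therefore $(R\cap\CB_{\ge0})\times P'$, where $P'$ is a component of a stratum of $S^\e_{p,r'}$. It remains to show that $P'$ meets $P^\e_{p,r'}(C)$.

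Keep $u_\e$, $a$ and $u'_{-\e}$ fixed, and contract each of $u_{-\e}$ and $u'_\e$ to $1$ by conjugating with a one-parameter subgroup of $T_{>0}$. This gives a path from $x$ to $y$ inside $B^{-\e}xB^{-\e}$. By Proposition \ref{prop:flag}(2), the flag $[u\eta_r]$ stays in $\CB_{b,b',>0}$ until the endpoint. So the whole path lies in $\CO_{p,r'}$. Applying $\sigma^\e_{p,r'}$ to it, we find that $\sigma^\e_{p,r'}(y)\in P^\e_{p,r'}(C)$.

The second component of $\mu(y)$ is $\sigma^\e_{p,r'}(y)\,t'^{-1}$. So it suffices to check that the functions $\alpha_i(t)$ defined by \eqref{eq:hnt} are positive on $\CB_{\ge0}\cap\CU_r\cap\CU_p$. They are continuous and nowhere zero, so we need only consider flags $[g\eta]$ with $g\in G_{\ge0}$. By \eqref{eq:gauss} we then have $g\in u\dot rt_1U^+\cap h\dot pt_2U^+$ with $t_1,t_2\in T_{>0}$. Hence $t=t_2t_1^{-1}\in T_{>0}$.
\end{proof}

By transposition, the same statement holds for changes of the second index, with the inequalities reversed.

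\begin{corollary}\label{cor:coords}
Each $P^\e_{r,r'}(C)$ has diagonal coordinates for $T_{>0}\times T_{>0}$ that include the functions $a_j$, $j\in J$.
\end{corollary}

\begin{proof}
By transposition we may take $\e=+$. By Proposition \ref{prop:flag}(2), the sets $\{p\mid(p,r')\in\Xi(C)\}$ and $\{p'\mid(r,p')\in\Xi(C)\}$ are Bruhat intervals. They index the cells that contain $[x\eta_{r'}]$ and $[x^\iota\eta_r]$ for all $x\in C$.

Alternately replace $r$ by the minimum of the first interval and $r'$ by the maximum of the second. Since $r$ can decrease only finitely often, the process stops. At that point, every $[u,a,u']_{r,r'}\in C$ has $u\in U_r^-$ and $u'\in U_{r'}^+$. So $P^+_{r,r'}(C)=\{[1,a,1]_{r,r'}\mid a\in\R^J_{>0}\}$, and the claim holds for this pair.

By Proposition \ref{prop:posmove}, each replacement splits off a totally positive Richardson cell, whose Marsh--Rietsch parameters are diagonal coordinates. By Proposition \ref{prop:move}, the splitting preserves $a$ and pulls diagonal coordinates back to diagonal coordinates.
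\end{proof}

\subsection{Closure relations and transverse cones}

\begin{theorem}\label{thm:product}
Let $C$ be a cell of type $J$, and let $C'=C_{(K;v,w;v',w')}$. The following are equivalent:
\begin{itemize}
\item[(a)] $C'$ meets $\overline C$;
\item[(b)] $C'\subseteq\overline C$;
\item[(c)] $K\subseteq J$, and the pairs $(v,v')$, $(w,v')$, $(v,w')$ lie in $\Xi(C)$.
\end{itemize}
Suppose they hold. Then there are an open set $\Omega\subseteq\overline G$ containing $C\cup C'$, a diagonal action of $\R_{>0}$ on some $\R^N$ with positive integer weights, an invariant semi-algebraic set $P\subseteq\R^N$, and a semi-algebraic homeomorphism
\[
\overline C\cap\Omega\cong C'\times\overline P
\]
with the following properties:
\begin{enumerate}
\item $C$ corresponds to $C'\times P$, and $C'$ corresponds to $C'\times\{0\}$;
\item $P$ has diagonal coordinates for $\R_{>0}$;
\item each orbit of $\R_{>0}$, acting on the second factor, lies in a single cell.
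\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (b) implies (a). By \eqref{eq:cell} and Proposition \ref{prop:flag}(2), the three pairs in (c) lie in $\Xi(C')$. Also $a_k\neq0$ on $C'$ for $k\in K$. These are open conditions, so (a) implies (c) by Proposition \ref{prop:cells}. Now assume (c).

\emph{The product.} Let $\Omega$ be the set of $x\in\CO_{v,v'}$ such that $\sigma^-_{v,v'}(x)\in\CO_{w,v'}$, $\sigma^+_{v,v'}(x)\in\CO_{v,w'}$, and $a_k>0$ for $k\in K$. In \eqref{eq:fibre}, apply Proposition \ref{prop:move} to the first factor and its transpose to the second. Then use \eqref{eq:torus} on each factor to normalize the $a_k$, $k\in K$. We obtain a regular isomorphism
\[
\Omega\cong\oB_{v,w}\times\R^K_{>0}\times\oB_{v',w'}\times\mathcal N,
\]
where $\mathcal N$ is the subset of $S^-_{w,v'}\times_{\R^I}S^+_{v,w'}$ on which $a_k=1$ for $k\in K$. The two Borel orbits containing a point of $\Omega$ are those of its two components in $\mathcal N$.

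By \eqref{eq:Cfibre} and Proposition \ref{prop:posmove}, the cell $C$ lies in $\Omega$ and corresponds to
\[
\CB_{v,w,>0}\times\R^K_{>0}\times\CB_{v',w',>0}\times P\cong C'\times P,
\]
where $P=\mathcal N\cap\bigl(P^-_{w,v'}(C)\times P^+_{v,w'}(C)\bigr)$. Thus $\overline C\cap\Omega\cong C'\times\overline P$, with the closure taken in $\mathcal N$.

The same description applies to $C'$ in place of $C$. For $x\in C'$, \eqref{eq:orbit} gives $[x\eta_{w'}]\in\oB^v$ and $[x^\iota\eta_v]\in\oB_{w'}$. So $\sigma^+_{v,w'}(x)$ has the form $[1,a,1]_{v,w'}$, and by transposition the analogous statement holds for $\sigma^-_{w,v'}(x)$. Hence $C'$ corresponds to $C'\times\{0\}$, where $0\in\mathcal N$ is the point with trivial unipotent coordinates and with $a_i=0$ for $i\notin K$.

\emph{The contraction.} For a positive integer $M$, choose cocharacters $\nu,\nu'$ such that
\[
\langle\alpha_i,\nu'\rangle=-1\quad(i\in I),\qquad
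\langle v\alpha_i,\nu\rangle+\langle w'\alpha_i,\nu'\rangle=
\begin{cases}0,&i\in K,\\-M,&i\notin K.\end{cases}
\]
Let $\tau\in\R_{>0}$ act on $S^+_{v,w'}$ by $y\mapsto\nu(\tau)\,y\,\nu'(\tau)$. By \eqref{eq:torus}, this fixes $a_k$ for $k\in K$, multiplies the other $a_i$ by $\tau^M$, and acts on $U^-_{w'}$ with positive weights. The roots of $U_v^+$ are the finitely many $-v\gamma$ with $\gamma>0$ and $v\gamma<0$. No such $\gamma$ is supported on $K$, because $v\in W^K$. So for large $M$ the weights on $U_v^+$ are positive too.

Since $v'\in W^K$, the transposed construction applies to $S^-_{w,v'}$. Using the same large $M$ on both factors, we get an action on $\mathcal N$. It contracts $\mathcal N$ to $0$ and preserves the components of the strata of each factor. Hence $0\in\overline P$, which proves (b). Property (3) holds because cells are components of the $Z_q$, and (2) follows from Corollary \ref{cor:coords}.

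By Lemma \ref{lem:closed}, $\overline P$ is semi-algebraic and locally compact. It is therefore embedded in some $\R^N$ by finitely many of the following functions: the $a_i$ with $i\notin K$, and the nonzero entries of $u-1$ for the four unipotent coordinates $u$. All of these have positive weight. The image is invariant, and it is closed near $0$ by local compactness. So it is closed in $\R^N$.
\end{proof}

\section{The regularity theorem}\label{sec:regular}

\subsection{Semi-algebraic balls}
We use the following results.
\begin{itemize}
\item A compact semi-algebraic set has a semi-algebraic triangulation compatible with any finite family of semi-algebraic subsets \cite[Theorem 9.2.1]{BCR}.
\item Compact polyhedra that are semi-algebraically homeomorphic are PL homeomorphic \cite{SY84}.
\item Links of simplices in a PL manifold are PL spheres or balls, and the boundary of a compact PL manifold has a PL collar. The closure of the complement of a PL $n$-ball in a PL $n$-sphere is a PL ball (Newman's theorem). Any two PL $n$-balls in the interior of a connected PL $n$-manifold are related by a PL homeomorphism fixing the boundary (the disc theorem). See \cite[Chapters 2 and 3]{RS72}.
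\end{itemize}

A \emph{semi-algebraic ball} is a set semi-algebraically homeomorphic to a simplex. A \emph{semi-algebraic $n$-manifold} is a space in which every point has a neighbourhood that is a semi-algebraic $n$-ball. It may have boundary. Part (2) below is a special case of the uniqueness of PL compactifications of tame manifolds \cite{Sh}; we include a short proof.

\begin{lemma}\label{lem:PL}
Let $Y$ be a compact semi-algebraic set.
\begin{enumerate}
\item If $Y\times\R^k$ is a semi-algebraic manifold, then so is $Y$.
\item If $Y$ is a semi-algebraic manifold whose interior is semi-algebraically homeomorphic to $\R^n$, then $Y$ is a semi-algebraic ball.
\end{enumerate}
\end{lemma}

\begin{proof}
Triangulate a compact semi-algebraic manifold compatibly with finitely many ball neighbourhoods whose topological interiors cover it. These become PL balls by \cite{SY84}, so the triangulation is a PL manifold. By \cite{SY84} again, so is every semi-algebraic triangulation. We may now assume that $Y$ is a polyhedron.

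(1) Let $S^k$ be the boundary of a simplex. Then $Y\times S^k$ is a PL manifold. The link of a point in it is the join of a link in $Y$ with $S^{k-1}$. So each link in $Y$ is the link of a simplex in a PL sphere or ball, and $Y$ is a PL manifold.

(2) Assume $n\ge1$, and let $\hat Y$ be the union of $Y$ with a cone over $\partial Y$. Using a collar, we see that the complement of the apex in $\hat Y$ is semi-algebraically homeomorphic to the interior of $Y$, and hence to $S^n$ minus a point. This homeomorphism extends to the one-point compactifications and remains semi-algebraic. So $\hat Y$ is a PL sphere. The cone is the star of a vertex, hence a PL ball, and $Y$ is a PL ball by Newman's theorem.
\end{proof}

We also use a simple observation. Let $\R_{>0}$ act nontrivially on a set $Y$ with diagonal coordinates $t_1,\dots,t_d$. Call a semi-algebraic subset $\Sigma$ a \emph{cross-section} if the action map $\R_{>0}\times\Sigma\to Y$ is a homeomorphism. If $t_j$ has nonzero weight, then moving along orbits identifies $\Sigma$ with $\{t_j=1\}$. Hence
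\begin{equation}\label{eq:section}
\text{every cross-section is semi-algebraically homeomorphic to }\R^{d-1}.
\end{equation}

\subsection{Closed cells are manifolds}

\begin{proposition}\label{prop:manifold}
For every cell $C$, the closure $\overline C$ is a semi-algebraic manifold with interior $C$.
\end{proposition}

\begin{proof}
We prove the statement at the points of each cell $C'\subseteq\overline C$, using the notation of Theorem \ref{thm:product}. We argue by induction on $d=\dim P=\dim C-\dim C'$. If $d=0$, then $P=\{0\}$. So $C'=C=\overline C\cap\Omega$, and there is nothing to prove. This also shows that a proper face of any cell has smaller dimension.

Let $d\ge1$, and let $L$ be the intersection of $\overline P$ with the unit sphere of $\R^N$. Then $L$ is compact, and $\overline P$ is semi-algebraically homeomorphic to the open cone over $L$. A point of
\[
C'\times(\overline P\setminus\{0\})\cong C'\times\R_{>0}\times L
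\]
lies in a cell $C''\subseteq\overline C$ different from $C'$. By Theorem \ref{thm:product}(3), the closure of $C''$ meets $C'$, so $\dim C''>\dim C'$.

By induction and Lemma \ref{lem:PL}(1), $L$ is a semi-algebraic manifold with interior $L\cap P$. This interior is a cross-section of $P$. By \eqref{eq:section} and Lemma \ref{lem:PL}(2), $L$ is a semi-algebraic ball. So $C'\times\overline P$ is a semi-algebraic manifold, and $C'\times\{0\}$ lies in its boundary.
\end{proof}

\subsection{Truncating a non-compact cell}\label{sec:trunc}
Let $C$ be a cell of dimension $n$ and type $J$, with $W_J$ infinite. Let $\tau\in\R_{>0}$ act on $\overline C$ by
\[
\tau\cdot x=\pi(\tau,\dots,\tau)\,x\,\pi(\tau,\dots,\tau).
\]
Let $x^{(d)}$ be the part of $x$ whose row depth and column depth add up to $d$. The action multiplies $x^{(d)}$ by $\tau^d$. Let $h_d(x)$ be the sum of $(m,xm')$ over all pairs of monomials in the $F_i$ alone of total length $d$. On $\overline C$ we have $h_d(x)\ge0$, with equality only if $x^{(d)}=0$.

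Fix $c$ so large that the open set
\[
X_c=\{x\in\overline C\mid x^{(d)}\ne0\text{ for some }d\le c\}
\]
contains $C$. This is possible by \eqref{eq:cell}. For $x\in X_c$, the limit of $\tau\cdot x$ as $\tau\to0$ is the lowest nonzero part $x^{(d)}$. By Lemma \ref{lem:closed}, some $\Delta_{r,r'}$ is nonzero on it. So $X_c$ is the intersection of $\overline C$ with the union of the finitely many charts for which $r\rho$ and $r'\rho$ have total depth at most $c$. Thus $X_c$ is locally compact, and finitely many entries embed it as a semi-algebraic subset of a projective space.

Applying Hilbert's basis theorem in each of these charts, we find $c'>c$ with the following property. If $x\in X_c$ and $h_d(x)=0$ for $c<d\le c'$, then $h_d(x)=0$ for all $d>c$. Define
\[
\phi_c=\frac{h_{c+1}+\dots+h_{c'}}{h_0+\dots+h_c}:X_c\longrightarrow\R_{\ge0}.
\]
This function is continuous and semi-algebraic, and
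\begin{equation}\label{eq:lyap}
\phi_c(\tau\cdot x)\le\tau\,\phi_c(x)\qquad(0<\tau\le1).
\end{equation}
So on each orbit, $\phi_c$ either vanishes or increases strictly from $0$ to $\infty$. Points of $C$ are operators of infinite rank, so $\phi_c>0$ on $C$.

\begin{lemma}\label{lem:trunc}
For every $b>0$, the sets $\{\phi_c\le b\}$ and $\{\phi_c=b\}$ are semi-algebraic balls of dimensions $n$ and $n-1$. The second lies in the boundary of the first.
\end{lemma}

\begin{proof}
We first prove compactness. By the choice of $c'$, the set $\phi_c^{-1}(0)$ is the intersection of $\overline C$ with a finite-dimensional projective space. It is compact by Lemma \ref{lem:closed}. Let $Y$ be a compact neighbourhood of it in $X_c$, and choose $\delta>0$ such that $\phi_c>\delta$ on the frontier of $Y$.

Suppose $\phi_c(x)\le\delta$. The path $\tau\cdot x$, $0<\tau\le1$, tends to a point of $\phi_c^{-1}(0)$, and it avoids the frontier of $Y$ by \eqref{eq:lyap}. So $x\in Y$, and $\{\phi_c\le\delta\}$ is compact. By \eqref{eq:lyap}, a small $\tau$ maps $\{\phi_c\le b\}$ onto a closed subset of this set. Hence $\{\phi_c\le b\}$ is compact.

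Let $\Sigma=\{\phi_c=b\}$. The action identifies $\R_{>0}\times\Sigma$ with the open subset $\{\phi_c>0\}$ of $\overline C$. By Proposition \ref{prop:manifold} and Lemma \ref{lem:PL}(1), $\Sigma$ is a semi-algebraic manifold. Its interior $\Sigma\cap C$ is a cross-section of $C$. So $\Sigma$ is a ball by \eqref{eq:section} and Lemma \ref{lem:PL}(2).

Finally, $\{\phi_c\le b\}$ is covered by its open subsets $\{\phi_c<b\}$ and $(0,1]\times\Sigma$. It is therefore a semi-algebraic manifold with interior $(0,1)\times(\Sigma\cap C)$, and Lemma \ref{lem:PL}(2) applies again.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
The decomposition and the dimension formula follow from Proposition \ref{prop:cells}. Closures are unions of cells by Theorem \ref{thm:product}. Let $C=C_q$.

Suppose that $W_J$ is finite. Then $V_J$ is finite-dimensional. Since $V$ is integrable, the operators $g\pi(a)g'^\iota$ of Lemma \ref{lem:MR} lie in a fixed finite-dimensional subspace of $\CE$. By Lemma \ref{lem:closed}, $\overline C$ is compact and semi-algebraic. It is a semi-algebraic ball by Proposition \ref{prop:manifold} and Lemma \ref{lem:PL}(2).

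Suppose that $W_J$ is infinite, so that $n\ge2$. The space $\overline C$ is $\sigma$-compact, and each compact subset lies in some $\{\phi_c<b\}$. So we can choose $c_k,b_k$ such that the balls $M_k=\{\phi_{c_k}\le b_k\}$ cover $\overline C$ and satisfy $M_k\subseteq\{\phi_{c_{k+1}}<b_{k+1}\}$. Put
\[
\Sigma_k=\{\phi_{c_k}=b_k\},\qquad N_k=M_{k+1}\setminus\{\phi_{c_k}<b_k\}.
\]
As in Lemma \ref{lem:trunc}, $N_k$ is a compact semi-algebraic manifold. Its interior is the region of $C$ strictly between two disjoint cross-sections, which is semi-algebraically homeomorphic to $\R^{n-1}\times(0,1)$. So $N_k$ is a semi-algebraic ball.

Triangulate $N_k$ compatibly with $\Sigma_k$ and $\Sigma_{k+1}$. It becomes a PL ball with two disjoint PL $(n-1)$-balls in its boundary. Let $D$ be an $(n-1)$-simplex. Applying the disc theorem twice in $\partial N_k$ and coning, we obtain a homeomorphism
\[
(N_k,\Sigma_k,\Sigma_{k+1})\cong\bigl(D\times[k,k+1],\ D\times\{k\},\ D\times\{k+1\}\bigr).
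\]
Likewise $(M_1,\Sigma_1)\cong(D\times[0,1],D\times\{1\})$. Composing successively with homeomorphisms of the factor $D$, we make these maps agree on each $\Sigma_k$. The pieces form a locally finite closed cover, so $\overline C\cong D\times[0,\infty)$. This is the cone over $D$ with its apex removed, that is, a closed ball minus a boundary point. It is homeomorphic to $\R^{n-1}\times\R_{\ge0}$, and its interior is $C$ by Proposition \ref{prop:manifold}.\qed

\subsection{Proof of Corollary \ref{cor:main}}
If $C$ has type $J$ with $W_J$ finite, then $C$ lies in a finite-dimensional projective space spanned by weight vectors, so $\Xi(C)$ is finite. By Theorem \ref{thm:product}, $\overline C$ consists of finitely many cells, all of type contained in $J$. The first claim now follows from Theorem \ref{thm:main}(1).

For the second claim we use Sakai's criterion \cite{Sa84}. Let $X$ be the direct limit of an increasing sequence of finite-dimensional compact metric spaces. Then $X\cong\R^\infty$ provided that, for every pair $Y_0\subseteq Y$ of such spaces, each embedding $Y_0\to X$ extends to an embedding of $Y$.

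Let $W$ be infinite. The Bruhat order is graded and directed. So there is a sequence $C_1,C_2,\dots$ of cells $G_{>0}^{w,w'}$, each a codimension one face of the next, such that every cell lies in some $\overline{C_k}$. Then $\Gge=\varinjlim\overline{C_k}$. Each $\overline{C_k}$ is a half-space, embedded as a closed subset of the boundary of the next one. Hence $\Gge$ is a direct limit of finite-dimensional compacta. Moreover, the inclusion of $\overline{C_k}$ extends to an embedding $\overline{C_k}\times\R_{\ge0}^m\to\overline{C_{k+m}}$ for every $m$.

An embedding of $Y_0$ has its image in some $\overline{C_k}$, and extends to a map $\psi:Y\to\overline{C_k}$ by Tietze's theorem. Choose an embedding $e:Y\to[0,1]^{m-1}$, and let $\delta\ge0$ be a continuous function on $Y$ with zero set $Y_0$. Then $(\psi,\delta,\delta e)$ is the required embedding.\qed

\section{Examples}\label{sec:examples}

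\subsection{Types $A_1$ and $A_2$}
The number of cells of type $J$ is the square of the number of pairs $v\le w$ with $v\in W^J$. This gives $2^2+3^2=13$ cells in type $A_1$ and $6^2+2\cdot12^2+19^2=685$ cells in type $A_2$, in agreement with \cite[\S6]{HX}.

\subsection{The closure of the torus}
For $C=C_{(I;1,1;1,1)}$, the image of $T_{>0}$, we have $\Xi(C)=\{(r,r)\mid r\in W\}$. By Theorem \ref{thm:product}, the faces of $C$ are the cells $C_{(K;v,v;v,v)}$, one for each coset $vW_K$. If $W$ is finite, these are the faces of a permutahedron. If $I=\{1,2\}$ and $A_{12}A_{21}\ge4$, then $\overline C$ is a half-plane whose boundary is an infinite path with vertex set $W$. Thus closure-finiteness already fails for the torus in rank two.

\subsection{Affine types}
If the Cartan matrix is indecomposable of affine type, then $W_J$ is finite for every $J\ne I$. So the cells in the boundary orbits of $\overline G$ form a regular CW complex whose closed cells are semi-algebraic balls. The remaining cells are the images of the sets $G^{w,w'}_{>0}$. The closure of each is a half-space of dimension $|I|+\ell(w)+\ell(w')$.

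\end{document}
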